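\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\T}{\otimes}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Powers of a Binary Form, Syzygies\\ and Gordon Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
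\maketitle

\begin{abstract}
Let $I_{a,b}$ be the ideal generated by the coefficients of the $a$-th power of a generic binary form of degree $b$. Its minimal free resolution has length $b+1$. Raicu, Sam, Weyman and Yang described this resolution for $b\le 3$ and asked for the general case. For all $a$ and $b$ we compute the $p$-th syzygy module as a graded $SL_2$ module, provided $p<1+3(ab+2)/(4a+2)$. For the remaining $p$ we obtain an explicit upper bound. The proof rests on a quadratic presentation of the Tor algebra for $b=\infty$ and on a filtration of its dual space.
\end{abstract}

\section{Introduction}

Let $a\ge2$ and $b\ge1$ be integers, let $S_b=\C[x_0,\dots,x_b]$, and let $G(t)=\sum x_it^i$ be the generic binary form of degree $b$. We denote by $I_{a,b}\subset S_b$ the ideal generated by the coefficients of $G(t)^a$ and set $Q_b=S_b/I_{a,b}$. The algebra $Q_b$ is finite-dimensional and carries an action of $SL_2$. In this paper we study the $SL_2$ modules $\Tor^{S_b}_p(Q_b,\C)$, $0\le p\le b+1$.

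The ideals $I_{a,b}$ come from two sources. In invariant theory they were studied by Weyman \cite{W1,W2}, since Hermite reciprocity relates them to the equations of binary forms with a root of multiplicity $a$. In conformal field theory $G(t)^a=0$ is the defining relation of the principal subspaces of $\widehat{\mathfrak{sl}}_2$ and of the graded versions of the $(2,2a+1)$ minimal models (see \cite{FF,FS,CLM}).

The Hilbert series of $Q_b$ has been known for a long time, but the syzygies have not. Boralevi, Faenzi and Lella \cite{BFL} showed that the linear syzygies give a presentation on the level of sheaves on $\PP^b$. Raicu, Sam, Weyman and Yang \cite{RSWY} computed the regularity of $I_{a,b}$ and the minimal resolution for $b\le3$, and posed the problem of finding the resolution in general. For the jet ideals of a double point, which are generated by the first few coefficients of $G(t)^2$, the resolution was found by Bai, Gorsky and Kivinen \cite{BGK}.

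To state our results we need some notation. Let $V_\gamma=\Sym^\gamma\C^2$ and $V_{-1}=0$. For $m\ge0$ and $\gamma\in\mathbb Z$ let $C(m,\gamma)$ be the graded $SL_2$ module
\[
C(m,\gamma)=\begin{cases}
\Sym^mV_\gamma\ \text{ placed in degree }0, & \gamma\ge-1,\\
\Lambda^mV_{-\gamma-2}\ \text{ placed in degree }m, & \gamma\le-2.
\end{cases}
\]
This is the cohomology of $\cO(\gamma)$ on $\Sym^m\PP^1=\PP^m$. For $k,r\ge0$ put
\[
j=k+r,\qquad d=b-2j+2,\qquad e=ab-(2a+1)(j-1).
\]
Let $\la=(\la_1\ge\dots\ge\la_k\ge0)$ be a partition with $|\la|\le r$. Let $m_l$, $l\ge0$, be the number of its parts equal to $l$, and put
\begin{equation}\label{degrees}
c=r-|\la|,\qquad \beta=(a+1)d-2,\qquad
\gamma_l=e-c+l\big((a+1)d+k+2\big)-2\sum_{i=1}^k\min(l,\la_i).
\end{equation}
We define the graded $SL_2$ module
\[
W(k,r)=\bigoplus_{\nu\ge 0}W^\nu(k,r)=\bigoplus_\la\ C(c,\beta)\T\bigotimes_{l\ge0}C(m_l,\gamma_l).
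\]

\begin{theorem}\label{one}
Let $a\ge2$ and $b\ge1$.
\begin{enumerate}
\item[\rm a)] If $p<1+\dfrac{3(ab+2)}{4a+2}$, then there is an isomorphism of $SL_2$ modules
\[
\Tor_p^{S_b}(Q_b,\C)\simeq\bigoplus_{k+2r=p}W^0(k,r),
\]
where $W^0(k,r)$ has internal degree $ak+(a+1)r$.
\item[\rm b)] For every $p$ and $n$, the module $\Tor_p^{S_b}(Q_b,\C)_n$ embeds into the sum of the $W^\nu(k,r)$ with $k+2r+\nu=p$ and $ak+(a+1)r=n$.
\end{enumerate}
\end{theorem}

Part a) covers more than three fifths of the resolution for every $a$, and the proportion approaches three quarters as $a$ grows. It does not solve the problem of \cite{RSWY} completely. For the last syzygy modules we prove only the bound b), and the formula in a) does fail there (see Remark~\ref{fail}).

For instance, for all $b\ge2$ the relations between the generators of $I_{a,b}$ form the module $V_{(a+1)b-2}$ in degree $a+1$ and the module $\Sym^2V_{ab-2a-1}$ in degree $2a$. For $p\le1+(ab+1)/(2a+1)$ the sums over $\la$ collapse, and the Betti number in homological degree $p=k+2r$ and internal degree $ak+(a+1)r$ is
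\begin{equation}\label{betti}
\text{the coefficient of $y^kw^r$ in }\quad \frac{(1+yw)^2(1+w)^{e+b-1}}{(1-y)^{e+1}}.
\end{equation}

The starting point of the proof is the case $b=\infty$. Let $S=S_\infty$ and $Q=Q_\infty$. The algebra $\Tor^S(Q,\C)$ contains two generating series. The odd series $f(t)=\sum_{m\ge0}f_mt^m$ corresponds to the generators $G^a$ of the ideal. The even series $\mu(t)=\sum_{m\ge1}\mu_mt^{m-1}$ corresponds to the linear syzygies $G\cdot(G^a)'=aG'\cdot G^a$ (compare \cite{GOR,BGK}). Throughout the paper
\[
u=2a+1,\qquad \al=\frac a{a+1}.
\]

\begin{theorem}\label{two}
The supercommutative algebra $\Tor^S(Q,\C)$ is generated by the coefficients of $f(t)$ and $\mu(t)$. The defining relations are
\begin{gather}
f(t)f(s)\equiv0\bmod(t-s)^u,\qquad \mu(t)\mu(s)\equiv0\bmod (t-s)^{u+1},\label{rel1}\\
f(t)\mu(s)=(t-s)^{u-1}X(t,s),\quad\text{where }\ (\pa_t-\al\pa_s)X\big|_{t=s}=0.\label{rel2}
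\end{gather}
\end{theorem}

We prove Theorem~\ref{two} with the exact sequences of Capparelli, Lepowsky and Milas \cite{CLM}, which for $a=2$ also underlie \cite{BGK}. Following Feigin and Stoyanovsky \cite{FS}, we then realize the dual space in polynomials and filter it by restriction to diagonals. Relation (\ref{rel2}) turns into a first order condition of the kind introduced by Sergeev and Veselov \cite{SV} for deformed Calogero--Moser systems. The quotients of the filtration extend to line bundles on products of projective spaces, and $W(k,r)$ is their cohomology.

The text is arranged in the following way. In Section~\ref{sec2} we recall the monomial bases and check relations (\ref{rel1}) and (\ref{rel2}). In Section~\ref{sec3} we compute the character of $\Tor^S(Q,\C)$ and prove Theorem~\ref{two}. Section~\ref{sec4} is devoted to the filtration on the dual space. In Section~\ref{sec5} we pass to sheaves on symmetric powers of $\PP^1$. Theorem~\ref{one} and formula (\ref{betti}) are proved in Section~\ref{sec6}. The notation is collected at the end.

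\section{Monomial bases and Koszul cycles}\label{sec2}

The variable $x_i$ has degree $1$ and weight $i$. For $0\le i\le a$ and $0\le b\le\infty$ let $Q^i_b=Q_b/(x_0^i)$. Thus $Q_b^0=0$ and $Q_b^a=Q_b$. We put $Q^i_{-1}=\C$ for $i\ge1$, and we omit the index $b=\infty$.

\begin{proposition}\label{basis}
The monomials $x_0^{n_0}x_1^{n_1}\cdots$ in the variables of $S_b$ with $n_0<i$ and $n_l+n_{l+1}<a$ for all $l\ge 0$ form a basis of $Q^i_b$.
\end{proposition}
\begin{proof}
For $b=\infty$ this is proved in \cite[Section~3]{FF}. Order the monomials of given degree and weight reverse lexicographically, so that a monomial with a smaller maximal index is leading. The leading monomials of the coefficients of $G^a$ are $x_l^vx_{l+1}^{a-v}$. Together with $x_0^i$ they therefore generate the initial ideal. If a homogeneous polynomial survives the substitution $x_{b+1}=x_{b+2}=\dots=0$, then so does its leading monomial. This gives the statement for finite $b$.
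\end{proof}

Let $\sigma$ be the shift $x_l\mapsto x_{l+1}$. We regard $\sigma Q^i_{b-1}$ as the quotient of $Q_b$ by $x_0$ and $x_1^i$.

\begin{lemma}\label{ses}
Let $b\ge0$, $1\le i\le a$ and $i'=a-i+1$. Multiplication by $x_0^{i-1}$ gives an exact sequence of $Q_b$ modules
\begin{equation}\label{RS}
0\to\sigma Q^{i'}_{b-1}\to Q^i_b\to Q^{i-1}_b\to0.
\end{equation}
\end{lemma}
\begin{proof}
Modulo $x_0^i$, the coefficient of $t^{i'}$ in $G^a$ is a nonzero multiple of $x_0^{i-1}x_1^{i'}$. Hence the first map is well defined. Exactness follows from Proposition~\ref{basis}.
\end{proof}

For an $S$ module $M$ let $H(M)=\Tor^S(M,\C)$. It is the homology of the Koszul complex $M\T\Lambda(\xi_0,\xi_1,\dots)$ with $\pa\xi_i=x_i$. The element $\xi_i$ has degree $1$ and weight $i$. Put $\Xi(t)=\sum\xi_it^i$ and
\[
f(t)=G^{a-1}\Xi,\qquad \mu(t)=G^{a-1}\Xi\,\Xi'.
\]
The coefficients $f_m$ and $\mu_m$ are cycles of weight $m$ in the Koszul complex of $Q$.

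\begin{lemma}\label{rels}
Relations {\rm(\ref{rel1})} and {\rm(\ref{rel2})} hold in $H(Q)$.
\end{lemma}
\begin{proof}
The derivation $x_i\mapsto(i+1)x_{i+1}$, $\xi_i\mapsto(i+1)\xi_{i+1}$ commutes with $\pa$ and acts on $f$ and $\mu$ as $d/dt$. So it is enough to expand the three products in powers of $v$ along the line $t=(a+1)v$, $s=-av$. The coefficient of $v^N$ has weight $N$ in $ff$, weight $N+1$ in $f\mu$ and weight $N+2$ in $\mu\mu$.

Let $g=x_0^{a-1}x_2^{a-2}$, so that $x_0g=x_1g=0$ in $Q$. By Proposition~\ref{basis}, the degree $2a-2$ part of $Q$ vanishes in weights below $2a-2$. In weight $2a-2$ it is spanned by $gx_2$, and in weight $2a-1$ by $gx_3$. The lowest weights in $\Lambda^2$, $\Lambda^3$ and $\Lambda^4$ are $1$, $3$ and $6$. Hence the three products vanish to orders $2a-1$, $2a$ and $2a+2$ already on the level of chains.

The coefficient of $v^{2a-1}$ in $ff$ is a multiple of $gx_2\xi_0\xi_1=\pa(g\xi_0\xi_1\xi_2)$. Since $f(t)f(s)$ is skew-symmetric, it vanishes in homology to order $2a+1$.

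It remains to show that the coefficient of $v^{2a+1}$ in $f\mu$ is a boundary. It lies in the span of $gx_2\xi_0\xi_1\xi_3$ and $gx_3\xi_0\xi_1\xi_2$. Consider the derivation $E\colon x_i\mapsto x_{i-1}$, $\xi_i\mapsto\xi_{i-1}$, where $x_{-1}=\xi_{-1}=0$. It multiplies $f(t)\mu(s)$ by $at+(a+1)s$, which is zero on our line. On the above span the kernel of $E$ is generated by
\[
gx_2\xi_0\xi_1\xi_3-gx_3\xi_0\xi_1\xi_2=\pa(g\xi_0\xi_1\xi_2\xi_3).\qedhere
\]
\end{proof}

Let $P$ be the supercommutative algebra with generators $f_m$, $\mu_m$ and relations (\ref{rel1}), (\ref{rel2}). By Lemma~\ref{rels} it acts on $H(M)$ for every $Q$ module $M$. Let $P_{k,r}\subset P$ be the span of the products of $k$ factors $f_m$ and $r$ factors $\mu_m$.

To a linear form $\phi$ in the restricted dual $P_{k,r}^*$ we attach the polynomial
\begin{equation}\label{F}
F=\phi\big(f(t_1)\cdots f(t_k)\mu(s_1)\cdots\mu(s_r)\big)
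=\Phi\cdot\prod_{i<l}(t_i-t_l)^u\prod_{i<l}(s_i-s_l)^{u+1}\prod_{i,l}(t_i-s_l)^{u-1}.
\end{equation}
The map $\phi\mapsto\Phi$ identifies $P_{k,r}^*$ with the space $\cF_{k,r}$ of polynomials $\Phi$ that are symmetric in the $t_i$ and in the $s_l$ and satisfy
\begin{equation}\label{cond}
\Big(\pa_{t_1}-\al\pa_{s_1}+\sum_{i>1}\frac{1+2\al}{t_1-t_i}\Big)\Phi=0\qquad\text{for }s_1=t_1.
\end{equation}
Indeed, (\ref{cond}) is (\ref{rel2}) rewritten for $\Phi$. The terms with $t_1-s_l$, $l>1$, cancel because $u-1=\al(u+1)$, and $u-\al(u-1)=1+2\al$.

\section{The stable Tor algebra}\label{sec3}

In characters the variables $h$, $z$ and $q$ count the homological degree, the degree and the weight. Inequalities between characters are coefficientwise. We abbreviate $y=hz^a$, $\zeta=hz$, $w=y\zeta$ and $(q)_k=(1-q)\cdots(1-q^k)$. Let
\[
R(m,m')=\sum_{k,r\ge0}\frac{y^kw^r\,q^{\,mk+m'r+u\binom{k+r}2+\binom r2}}{(q)_k(q)_r},\qquad R_m=R(m,m).
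\]
Comparing coefficients, we find
\begin{align}
R(m,m')&=R(m+1,m')+yq^mR(m+u,m'+u),\label{r1}\\
R(m,m')&=R(m,m'+1)+wq^{m'}R(m+u,m'+u+1).\label{r2}
\end{align}
These two formulas imply
\begin{gather}
R_m-R_{m+1}=(1+\zeta)yq^mR(m+u,m+u+1),\label{r3}\\
(1+\zeta)R(m,m+1)=R_m+\zeta R_{m+1}.\label{r4}
\end{gather}
The shift $\sigma$ acts on characters by $z\mapsto zq$. Thus $\sigma R(m,m')=R(m+a,m'+a+1)$.

Let $P(m,m')$ be the quotient of $P$ by the ideal generated by $f_l$, $l<m$, and $\mu_l$, $l<m'$.

\begin{lemma}\label{upper}
For $1\le m'\le m$ we have $\ch P(m,m')\le R(m,m')$. Moreover, $\ch P\le R_1+yR_u$.
\end{lemma}
\begin{proof}
For a linear form on $P(m,m')$ the polynomial $F$ in (\ref{F}) is divisible by all $t_i^m$ and $s_l^{m'-1}$. This gives the required bound for the components with $k=0$. For $(k,r)=(2,0)$ it shows that $f_mf_l=0$ if $l<m+u$.

For $(k,r)=(1,1)$ we have $F=t^ms^{m'-1}(t-s)^{u-1}\Psi$, so $f_m\mu_l=0$ if $l<m'+u-1$. By (\ref{rel2}), a nonzero constant $\Psi$ is possible only if $m=\al(m'-1)$. So for $m'\le m$ the product vanishes for $l=m'+u-1$ as well. Therefore
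\[
\ch P(m,m')\le\ch P(m+1,m')+yq^m\ch P(m+u,m'+u).
\]
Fix the weight. The first claim now follows from (\ref{r1}) by induction on $k$ and descending induction on $m$. For $P=P(0,1)$ the same argument gives $\ch P\le\ch P(1,1)+y\ch P(u,u)$.
\end{proof}

Let $H^i=H(Q^i)$, and let $\theta_i\in H^i$ be the class of $x_0^{i-1}\xi_0$. Note that $\theta_a=f_0$. We write $P\cdot1$ for the submodule generated by the unit. Since $x_0$ acts on $\sigma Q^i$ by zero, $H(\sigma Q^i)=\Lambda(\xi_0)\T\sigma H^i$. We denote the shifted classes by $\tilde f_m$, $\tilde\mu_m$, $\tilde\theta_i$, and put $\tilde f_m=0$ for $m<0$ and $\tilde\mu_m=0$ for $m\le0$.

For $2\le i\le a$ the sequence (\ref{RS}) gives two maps of $P$ modules,
\[
\iota\colon H(\sigma Q^{i'})\to H^i,\qquad \delta\colon H^{i-1}\to H(\sigma Q^{i'}).
\]
They satisfy $\delta(1)=0$, $\delta(\theta_{i-1})=1$, $\iota(1)=0$ and $\iota(\xi_0)=\theta_i$.

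\begin{lemma}\label{low}
\begin{enumerate}
\item[\rm a)] In $H(\sigma Q^i)$ we have $f_m=\tilde f_{m-a}$ and $\mu_m=\tilde\mu_{m-a-1}+\frac ma\,\xi_0\tilde f_{m-a}$.
\item[\rm b)] If $i<a$ and $m\le a-i$, then $f_m=\mu_m=0$ in $H^i$.
\item[\rm c)] For $2\le i\le a$ the classes $\iota(\tilde\theta_{i'})$ and $\iota(\xi_0\tilde\theta_{i'})$ are nonzero multiples of $f_{i'}$ and $\mu_{i'}$.
\item[\rm d)] If $1\le i<a$ and $m\le a+i$, then $f_m\theta_i$ and $\mu_m\theta_i$ belong to $P\cdot1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Substitute $G=t\tilde G$ and $\Xi=\xi_0+t\tilde\Xi$. The coefficients of $\tilde G^{a-1}$ are boundaries. The formula $\pa(G^{a-2}\Xi\Xi')=G^{a-1}\Xi'-G^{a-2}G'\Xi$ shows that $\tilde G^{a-1}\tilde\Xi'$ is homologous to $\tilde f'/a$. Hence $f=t^a\tilde f$ and $\mu=t^{a+1}\tilde\mu+\frac1a\xi_0(t^a\tilde f)'$.

b), c) The coefficient of $t^l$ in $G^{a-1}$ is divisible by $x_0^{a-1-l}$. So over $Q^i$ the cycle $\mu_m$ is zero for $m\le a-i$, and it is a nonzero multiple of $x_0^{i-1}x_1^{a-i}\xi_0\xi_1$ for $m=i'$. For $f_m$ we use the isomorphism $\Tor_1(S/J,\C)=J/S_+J$ with $J=(G^a,x_0^i)$. It sends $f_m$ to the coefficient of $t^m$ in $G^a$, divided by $a$. For $i<a$ and $m\le a-i$ this coefficient lies in $x_0^iS_+$. For $m=i'$ it is a nonzero multiple of $x_0^{i-1}x_1^{i'}$ modulo $S_+J$.

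d) We have $\theta_1=\xi_0$ in $H^1=H(\sigma Q^a)$, and $\theta_i=\iota(\xi_0)$ for $i\ge2$. By a) and b), in $H(\sigma Q^{i'})$ the equality $\mu_m=\frac ma\xi_0f_m$ holds for $m\le a+i$, and $f_m=0$ for $m<a$. Thus $\xi_0f_m\in P\cdot1$ and $\xi_0\mu_m=0$. For $i\ge2$ apply $\iota$.
\end{proof}

\begin{proposition}\label{char}
For $1\le i\le a$ we have
\begin{equation}\label{claim}
H^i=P\cdot1+P\cdot\theta_i,\qquad \ch H^i=R_{a-i+1}+hz^iR_{a+i+1}.
\end{equation}
\end{proposition}
\begin{proof}
We call the sum of the degree and the weight the total degree. We prove (\ref{claim}) up to total degree $N$ by induction on $N$ and, for fixed $N$, by induction on $i$. The case $N=0$ is clear.

We first record a consequence of (\ref{claim}) for $i<a$. By Lemma~\ref{low}, the module $P\cdot1$ is a quotient of $P(a-i+1,a-i+1)$, and $H^i/P\cdot1$ is a quotient of $P(a+i+1,a+i+1)$. So Lemma~\ref{upper} forces
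\begin{equation}\label{unit}
\ch(P\cdot1)=R_{a-i+1}\quad\text{in }H^i.
\end{equation}
Note also that, by Lemma~\ref{low}~a), generation of $H^i$ by $1$ and $\theta_i$ implies generation of $H(\sigma Q^i)$ by $1$, $\xi_0$, $\tilde\theta_i$ and $\xi_0\tilde\theta_i$.

\emph{The case $i=1$.} We have $H^1=\Lambda(\xi_0)\T\sigma H^a$, and $\sigma$ raises the total degree of every class of positive degree. So the induction hypothesis applies to $H^a$. Since $\theta_a=f_0$, the module $H^1$ is generated by $1$ and $\xi_0$. By (\ref{r3}) and (\ref{r4}) its character is
\[
(1+\zeta)\big(R(a+1,a+2)+yq^aR(a+u,a+u+1)\big)=R_a+\zeta R_{a+2}.
\]

\emph{The case $i\ge2$.} The map $\iota$ raises the total degree by $i-1$, and $\delta$ lowers it by $i-1$. So we need $H(\sigma Q^{i'})$ only up to total degree $N-1$, where it is known. Put $m=a+i$ and $A=P\cdot1\subset H(\sigma Q^{i'})$. By Lemma~\ref{low}, $A$ is a quotient of $P(m,m)$. We claim that $A=P(m,m)$ and $\ch A=R_m$.

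Let $B=P\cdot1\subset H^{i'}$. By (\ref{unit}), $\ch B=R_i$. The module $B/f_iB$ is a quotient of $P(i+1,i)$, so Lemma~\ref{upper} and (\ref{r1}) give $\ch f_iB\ge yq^iR_{i+u}$. Reduction modulo $\xi_0$ maps $A$ onto $\sigma B$. Since $\mu_m=\frac ma\xi_0\tilde f_i$, the kernel contains $\xi_0\sigma(f_iB)$. By (\ref{r2}),
\[
\ch A\ge R(m,m+1)+wq^mR(m+u,m+u+1)=R_m.
\]
Together with Lemma~\ref{upper} this proves the claim.

The module $H^{i-1}$ is generated by $1$ and $\theta_{i-1}$, so the image of $\delta$ is $A$. Suppose that $\delta(g\theta_{i-1})=0$ for some $g\in P$. By the claim, $g$ lies in the ideal generated by $f_l$ and $\mu_l$ with $l<m$. Lemma~\ref{low}~d) then gives $g\theta_{i-1}\in P\cdot1$. Hence $\ker\delta=P\cdot1$. By Lemma~\ref{low}~c), the image of $\iota$ lies in $P\cdot1+P\cdot\theta_i$. The long exact sequence now shows that $H^i$ is generated by $1$ and $\theta_i$. It also gives
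\[
\ch H^i=\ch H^{i-1}+z^{i-1}\ch H(\sigma Q^{i'})-(1+h)z^{i-1}R_m.
\]
Here $\ch H^{i-1}=R_{i'+1}+hz^{i-1}R_m$, and by (\ref{r3}) and (\ref{r4})
\[
z^{i-1}\ch H(\sigma Q^{i'})=z^{i-1}(R_m+\zeta R_{m+1})+R_{i'}-R_{i'+1}.
\]
The result is $\ch H^i=R_{i'}+hz^iR_{m+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Proposition~\ref{char} with $i=a$, the map $P\to H(Q)$ is surjective and $\ch H(Q)=R_1+yR_u$. By Lemma~\ref{upper} it is also injective.
\end{proof}

We write $(x;q)_k=(1-x)(1-xq)\cdots(1-xq^{k-1})$, and $\ch_q$ for the character by weight or by polynomial degree. Taking the coefficient of $y^kw^r$ in $R_1+yR_u$ and subtracting the degree of the product in (\ref{F}), we obtain the following formulas.

\begin{corollary}\label{chF}
We have
\[
\ch_qP_{k,r}=q^{u\binom{k+r}2+\binom r2}\,\frac{1-q^k+q^{k+r}}{(q)_k(q)_r},\qquad
\sum_{r\ge0}w^r\ch_q\cF_{k,r}=\frac{1-wq^{2k-1}}{(q)_k\,(wq^{k-1};q)_\infty}.
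\]
\end{corollary}

\section{The Gordon filtration on the dual space}\label{sec4}

For a partition $\la=(\la_1\ge\dots\ge\la_k\ge0)$ with $c=r-|\la|\ge0$ we define the evaluation
\[
\rho_\la\Phi=\Phi\big(t_1,\dots,t_k;\ \underbrace{t_1,\dots,t_1}_{\la_1},\dots,\underbrace{t_k,\dots,t_k}_{\la_k},s_1,\dots,s_c\big).
\]
Our goal is to describe the filtration of $\cF_{k,r}$ by the kernels of these maps. The main step is the case of two clusters. For $\Phi\in\cF_{2,L}$ and $0\le l\le L$, let $\Phi_l(t_1,t_2)$ be the value of $\Phi$ when $l$ of the variables $s_i$ equal $t_2$ and the others equal $t_1$.

\begin{lemma}\label{twocl}
Let $\Phi\in\cF_{2,L}$ and $0\le m\le L/2$. If $\Phi_l=0$ for all $l<m$, then $\Phi_m$ is divisible by $(t_1-t_2)^{L+2m}$.
\end{lemma}
\begin{proof}
In this proof we regard $\al$ in (\ref{cond}) as a variable, and write $\al_0=a/(a+1)$. In terms of $\Psi=(t_2-t_1)^{1+2\al}\Phi$, condition (\ref{cond}) says that $(\pa_{t_1}-\al\pa_{s_1})\Psi=0$ for $s_1=t_1$.

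\emph{Step 1. A space of solutions.} The integral
\[
\int_{t_1}^{t_2}(x-t_1)^\al(t_2-x)^\al\prod_i(s_i-x)\,dx
\]
satisfies the condition on $\Psi$. Dividing it by $(t_2-t_1)^{1+2\al}$ and by the beta function $\mathrm B(\al+1,\al+1)$, we get a polynomial solution $\Phi^0$ with coefficients in $\C(\al)$. We have
\[
\Phi^0_l=\kappa_l(t_1-t_2)^L,\qquad \kappa_l=(-1)^l\,\frac{\mathrm B(\al+1+L-l,\al+1+l)}{\mathrm B(\al+1,\al+1)}.
\]

The condition on $\Psi$ is preserved by multiplication by the deformed Newton sums
\[
p_n=\al(t_1^n+t_2^n)+\sum_i s_i^n
\]
and by the vector field $\sum t_i^2\pa_{t_i}+\sum s_i^2\pa_{s_i}$. Subtracting a multiple of $p_1$ from the latter, we see that (\ref{cond}) is preserved by
\[
D=\sum t_i^2\pa_{t_i}+\sum s_i^2\pa_{s_i}-(2+\al^{-1})\sum s_i .
\]
Let $\cG$ be the $\C(\al)$-space generated from $\Phi^0$ by $D$ and the $p_n$. For every $\Phi\in\cG$ there is a polynomial $\Pi$ such that
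\begin{equation}\label{Pi}
\Phi_l=\kappa_l\,(t_1-t_2)^L\,\Pi\big(t_1,t_2,l(t_1-t_2)\big),\qquad 0\le l\le L.
\end{equation}
Indeed, this holds for $\Phi^0$. After evaluation, $p_n$ and $\sum s_i$ become polynomials in $t_1$, $t_2$ and $l(t_1-t_2)$. The vector field becomes $t_1^2\pa_{t_1}+t_2^2\pa_{t_2}$, which multiplies $t_1-t_2$ by $t_1+t_2$.

\emph{Step 2. The size of $\cG$.} Let $\cG_\infty$ be the space of values at $\al=\infty$ of those elements of $\cG$ that are regular there. It has the same graded dimension as $\cG$. It contains $\prod(s_i-\frac12(t_1+t_2))$, the limit of $\Phi^0$. It is stable under the limit of $D$ and under the ring $O$ of symmetric polynomials in $t_1,t_2$, which is generated by the limits of $p_1/\al$ and $p_2/\al$.

We claim that $\cG_\infty$ is also stable under multiplication by $\sum_ig(s_i)$, where
\[
g(x)=\int_0^xv^n(v-t_1)(v-t_2)\,dv,\qquad n\ge0.
\]
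Define $\hat t_1,\hat t_2$ by $\hat t_1^{\,l}+\hat t_2^{\,l}=p_l/\al$ for $l=1,2$, and let $\hat g$ be obtained from $g$ by replacing $t_i$ with $\hat t_i$. The element
\[
\sum_i\hat g(s_i)+\al\big(\hat g(t_1)+\hat g(t_2)-\hat g(\hat t_1)-\hat g(\hat t_2)\big)
\]
is a polynomial in the $p_l$. Since $\hat g'(\hat t_i)=0$, the expression in brackets is of order $\al^{-2}$. So this element tends to $\sum_ig(s_i)$, which proves the claim.

Now set $t_1=t_2=0$. The image of $\cG_\infty$ contains $s_1\cdots s_L$ and is stable under the operators
\[
Z_2=\sum(s_i^2\pa_{s_i}-2s_i),\qquad Z_n=\sum s_i^{n-1},\quad n\ge4.
\]
For $l\le L$ the polynomial $Z_{n_1}\cdots Z_{n_l}(s_1\cdots s_L)$ is a nonzero multiple of the monomial symmetric function of type $(n_1,\dots,n_l,1^{L-l})$, plus monomials with more exponents equal to $1$. Taking one ordering for each multiset $\{n_1,\dots,n_l\}$, we get linearly independent polynomials. Their homogeneous lifts to $\cG_\infty$ are linearly independent over $O$. Hence $\ch_q\cG$ is at least the coefficient of $w^L$ in
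\[
\frac{1-wq^3}{(q)_2(wq;q)_\infty}.
\]
By Corollary~\ref{chF} this coefficient is $\ch_q\cF_{2,L}$.

\emph{Step 3. Conclusion.} The limit of $\cG$ at $\al=\al_0$ is contained in $\cF_{2,L}$, and by Step~2 it is the whole space. The functions $\kappa_l$ are regular and nonzero at $\al_0$. Property (\ref{Pi}) says that the tuple $(\Phi_l/\kappa_l)_l$ lies in a subspace that does not depend on $\al$. So (\ref{Pi}) holds for all $\Phi\in\cF_{2,L}$.

If $\Phi_l=0$ for $l<m$, then by symmetry in $t_1,t_2$ also $\Phi_l=0$ for $l>L-m$. Hence $\Pi(t_1,t_2,\eta)$ is divisible by $\eta-l(t_1-t_2)$ for these $2m$ values of $l$. It remains to put $\eta=m(t_1-t_2)$.
\end{proof}

We order the partitions first by size and then lexicographically. Let $\Gamma_\la\subset\cF_{k,r}$ be the intersection of the kernels of $\rho_{\la'}$ over all $\la'>\la$. The evaluation at the smallest partition is the identity. So the spaces $\Gamma_\la$ form a filtration of $\cF_{k,r}$ with quotients $\rho_\la(\Gamma_\la)$. Put
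\[
D_\la=\prod_{i\le k,\ l\le c}(t_i-s_l)^2\prod_{i<l}(t_i-t_l)^{\la_i+\la_l+2\min(\la_i,\la_l)}.
\]

\begin{proposition}\label{gordon}
The space $\rho_\la(\Gamma_\la)$ consists of all products $D_\la\Psi$, where $\Psi$ is symmetric in $s_1,\dots,s_c$ and in each group of variables $t_i$ with equal $\la_i$.
\end{proposition}
\begin{proof}
We first show that $\rho_\la\Phi$ is divisible by $D_\la$ for $\Phi\in\Gamma_\la$.

Suppose that $c>0$ and put $s_1=t_i$. This is an evaluation at a partition of larger size, so $\Phi$ vanishes on the resulting subspace. Differentiating along $t_i$, we get $(\pa_{t_i}+(\la_i+1)\pa_{s_1})\Phi=0$ on this subspace. Condition (\ref{cond}) gives $(\pa_{t_i}-\al\pa_{s_1})\Phi=0$ there. Hence $\pa_{s_1}\Phi=0$, and $(t_i-s_1)^2$ divides $\rho_\la\Phi$.

Now fix $i<l$ and let $L=\la_i+\la_l$. Consider $t_i$, $t_l$ and the $L$ variables $s$ attached to them, and treat all other variables as parameters. Let $U$ be the product of those factors in (\ref{F}) that link a chosen variable to a parameter. Then $U\Phi\in\cF_{2,L}$ for all values of the parameters. Specialize the parameters as in $\rho_\la$. Any more unequal distribution of the $L$ variables between $t_i$ and $t_l$ gives a larger partition. So Lemma~\ref{twocl} applies with $m=\la_l$. Since $\rho_\la U$ is prime to $t_i-t_l$, we obtain the required power of $t_i-t_l$.

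The symmetry of $\Psi$ is clear, so we have an inclusion. To prove equality we compare characters. Let $n(\la)=\sum(i-1)\la_i$. The degree of $D_\la$ is $2kc+(k-1)|\la|+2n(\la)$. We use the identity
\[
\sum_{\la_1\ge\dots\ge\la_k\ge0}\frac{x^{|\la|}q^{2n(\la)}}{\prod_{l\ge0}(q)_{m_l}}=\frac1{(q)_k(x;q)_k}.
\]
It is the formula $\sum_\la q^{n(\la)}P_\la(x_1,\dots,x_k;q)=\prod(1-x_i)^{-1}$ for Hall--Littlewood polynomials, evaluated at $x_i=xq^{i-1}$ (see \cite[III.2, Example~1 and III.4, Example~1]{M}). Hence the spaces in the statement, summed over $\la$ and $r$, have the character
\[
\frac1{(q)_k\,(wq^{k-1};q)_k}\cdot\frac1{(wq^{2k};q)_\infty}.
\]
This coincides with the character in Corollary~\ref{chF}.
\end{proof}

\section{Sheaves on symmetric powers}\label{sec5}

We identify $\PP^n$ with $\Sym^n\PP^1$. Sections of $\cO(b)$ are then the symmetric polynomials in $v_1,\dots,v_n$ of degree at most $b$ in each variable. For $1\le i\le a$ let $\cJ^i_n$ be the ideal sheaf of the locus where $a$ points coincide or $i$ points equal $0$. Put $\cJ_n=\cJ_n^a$. The map $\phi\mapsto\phi(G(v_1)\cdots G(v_n))$ gives
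\[
(Q^i_b)_n^*\simeq H^0(\PP^n,\cJ^i_n(b)).
\]
Division by $v_1\cdots v_n$ identifies $\cJ^1_n(b)$ with $\cJ_n(b-1)$.

\begin{lemma}\label{vanish}
For $b\ge0$ and all $n$ we have $H^\nu(\PP^n,\cJ_n(b))=0$ if $1\le\nu\le b+2$.
\end{lemma}
\begin{proof}
For $2\le i\le a$ consider the sequence of sheaves
\[
0\to\cJ^{i-1}_n(b)\to\cJ^i_n(b)\to\cJ^{i'}_{n-i+1}(b-1)\to0.
\]
The second map sets $i-1$ variables equal to zero and divides by the product of the others. Its target is understood as a direct image, and is zero for $n<i-1$. On global sections the sequence is dual to (\ref{RS}). Taking $b$ large, we see that the sequence of sheaves is well defined and exact. It is also exact on global sections for all $b\ge0$.

We show by induction on $\nu\ge1$ that $H^\nu(\cJ^i_n(b))=0$ for all $i$, all $n$ and all $b\ge\nu-1$. For such $b$ the map $H^\nu(\cJ^{i-1}_n(b))\to H^\nu(\cJ^i_n(b))$ is injective. For $\nu=1$ this follows from exactness on sections, and for $\nu>1$ from the induction hypothesis. We obtain a chain of embeddings
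\[
H^\nu(\cJ^i_n(b))\hookrightarrow H^\nu(\cJ_n(b))=H^\nu(\cJ^1_n(b+1))\hookrightarrow H^\nu(\cJ_n(b+1))\hookrightarrow\cdots.
\]
Its terms eventually vanish by Serre's theorem. This completes the induction. The lemma follows, since $\cJ_n(b)=\cJ_n^1(b+1)$.
\end{proof}

Fix $n$. Let $\cK^p$ be the sheaf on $\PP^n$ of functions $X(v'_1,\dots,v'_p;v_1,\dots,v_{n-p})$ that are skew-symmetric in the $v'_i$, symmetric in the $v_i$, and vanish when $a$ of the $v_i$ coincide. It is the direct image of $\cO(1-p)\boxtimes\cJ_{n-p}$ under the finite map $\PP^p\times\PP^{n-p}\to\PP^n$. The formula
\[
(dX)(v_0',\dots,v_p';v)=\sum_i(-1)^iX(v_0',\dots,\widehat{v_i'},\dots,v_p';v_i',v)
\]
makes $\cK^\bullet$ an $SL_2$-equivariant complex of coherent sheaves. Let $\cH^p$ be its cohomology sheaves.

Global sections of $\cK^\bullet(b)$ form the dual of the degree $n$ part of the Koszul complex of $Q_b$. Sections over the chart $\mathbb A^n=\Sym^n\mathbb A^1$ form the restricted dual of the degree $n$ part of the Koszul complex of $Q$.

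\begin{corollary}\label{ss}
There is an equivariant spectral sequence with $E_2^{p,\nu}=H^\nu(\PP^n,\cH^p(b))$ whose limit in total degree $p\le b+2$ is $\Tor_p^{S_b}(Q_b,\C)_n^*$.
\end{corollary}
\begin{proof}
The bundle $\cO(b+1-p)$ on $\PP^p$ has no higher cohomology. By Lemma~\ref{vanish} and the K\"unneth formula, $H^\nu(\cK^p(b))=0$ for $1\le\nu\le b+2$. So in degrees up to $b+2$ the hypercohomology of $\cK^\bullet(b)$ is the cohomology of the complex of global sections.
\end{proof}

For a partition $\la$ let $Y_\la=\PP^c\times\prod_{l\ge0}\PP^{m_l}$. We map $Y_\la$ to $\PP^n$ by counting the points of the first factor with multiplicity $a+1$ and the points of $\PP^{m_l}$ with multiplicity $a+(a+1)l$. This map is finite.

\begin{proposition}\label{sheaf}
The sheaf $\cH^p$ is zero unless $p=k+2r$ and $n=ak+(a+1)r$ for some $k,r\ge0$. In that case $k$ and $r$ are unique, and $\cH^p(b)$ has an equivariant filtration whose quotients are the direct images of the line bundles
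\[
\mathcal L_\la=\cO(\beta)\boxtimes\cO(\gamma_0)\boxtimes\cO(\gamma_1)\boxtimes\cdots\quad\text{on }Y_\la,
\]
with $\beta$ and $\gamma_l$ given by {\rm(\ref{degrees})}.
\end{proposition}
\begin{proof}
The $SL_2$-translates of $\mathbb A^n$ cover $\PP^n$. So statements about equivariant sheaves and equivariant maps can be checked on this chart. By Theorem~\ref{two}, the sections of $\cH^p$ over the chart form the space $P_{k,r}^*$, and they vanish if there is no pair $(k,r)$. The pair is unique because $a\ge2$.

The polynomial $F$ in (\ref{F}) is obtained from a cocycle $X$ as follows. Among the skew variables, $k$ are put equal to $t_1,\dots,t_k$ and the others are split into $r$ pairs. We divide by the difference within each pair and then put both members of the $l$-th pair equal to $s_l$. Each $t_i$ and each $s_l$ is also substituted for $a-1$ symmetric variables.

This operation is $\cO_{\PP^n}$-linear and equivariant. It sends local sections of $\cK^p(b)$ to local sections of the line bundle of degree $ab$ in each $t_i$ and $(a+1)b-2$ in each $s_l$. The divisions in (\ref{F}), the evaluations $\rho_\la$ and the division by $D_\la$ are linear and equivariant as well. So the filtration $\Gamma_\la$ extends to $\cH^p(b)$. By Proposition~\ref{gordon}, its quotients are direct images of line bundles on the $Y_\la$.

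It remains to compute the degrees. By (\ref{F}), the degree of $\Phi$ in each $t_i$ is
\[
ab-u(k-1)-(u-1)r=e+r,
\]
and its degree in each $s_l$ is
\[
(a+1)b-2-(u-1)k-(u+1)(r-1)=\beta+2k.
\]
Hence $\rho_\la\Phi/D_\la$ has degree $\beta$ in $s_1,\dots,s_c$. If $\la_i=l$, its degree in $t_i$ is
\[
e+r+l(\beta+2k)-2c-\sum_{i_1\ne i}\big(l+\la_{i_1}+2\min(l,\la_{i_1})\big)=\gamma_l.\qedhere
\]
\end{proof}

\section{Proofs of the main statements}\label{sec6}

By the K\"unneth formula, $W^\nu(k,r)=\bigoplus_\la H^\nu(Y_\la,\mathcal L_\la)$. We need to know where higher cohomology can occur. Recall that $b\ge1$ and note that $e=ad-j+1$.

\begin{lemma}\label{range}
Suppose that $H^\nu(Y_\la,\mathcal L_\la)\ne0$ for some $\nu>0$. Then $e-c\le-2$ and
\[
k+2r+\nu\ge2+\frac{3(ab+2)}{2u}.
\]
\end{lemma}
\begin{proof}
Clearly $j\ge1$. Assume that $e-c\ge-1$, that is, $ad\ge j-2+c$. If $j=1$, then $d=b\ge1$. If $j\ge2$, then $d\ge0$, and $d\ge1$ whenever $c>0$. So either $c=0$ or $\beta\ge0$. Moreover, $(a+1)d+2\ge j\ge k$, and therefore
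\[
\gamma_l\ge e-c+l\big((a+1)d+2-k\big)\ge-1
\]
for all $l$. Thus $\mathcal L_\la$ has no higher cohomology, which is a contradiction.

So $\gamma_0=e-c\le-2$, and hence $\nu\ge m_0$. We also have $r-c=|\la|\ge k-m_0$. It follows that
\[
2(k+2r+\nu)=3j+(r-k)+2\nu\ge3j+c+(2\nu-m_0)\ge3(j-1)+c+4.
\]
The inequality $e-c\le-2$ means that $u(j-1)+c\ge ab+2$. Since $u>3$, we get $3(j-1)+c\ge3(ab+2)/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By Proposition~\ref{sheaf}, the term $E_2^{k+2r,\nu}$ in Corollary~\ref{ss} is a subquotient of $W^\nu(k,r)$. Finite-dimensional $SL_2$ modules are semisimple and self-dual, and $\Tor_p=0$ for $p>b+1$. This proves b).

Now let $p<1+3(ab+2)/(2u)$. By Lemma~\ref{range}, no $\mathcal L_\la$ has higher cohomology in total degree $p$ or $p+1$. So the only term of total degree $p$ is $E_2^{p,0}=H^0(\cH^p(b))$, and all differentials leaving it vanish. For the same reason $H^1(Y_\la,\mathcal L_\la)=0$ for the quotients of $\cH^p(b)$. Hence $H^0(\cH^p(b))\simeq W^0(k,r)$. This proves a).
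\end{proof}

\begin{corollary}
Let $p=k+2r\le1+(ab+1)/u$ and $n=ak+(a+1)r$. Then $\Tor^{S_b}_p(Q_b,\C)_n$ has weight character
\[
q^{u\binom j2}\cdot[y^kw^r]\ \frac{(1+yw)(1+ywq^{2e+b})\,(-wq;q)_{e+b-1}}{(y;q)_{e+1}},
\]
where $y$ and $w$ are independent variables and $[y^kw^r]$ denotes the coefficient. In particular, its dimension is given by {\rm(\ref{betti})}.
\end{corollary}
\begin{proof}
We have $u(j-1)+r\le u(p-1)\le ab+1$, so $e-c\ge-1$ for all $\la$. By Lemma~\ref{range} and Theorem~\ref{one}, the required character is the Euler characteristic of $\bigoplus_\la\mathcal L_\la$.

We compute it by the Atiyah--Bott formula. The torus fixed points on $Y_\la$ are the configurations supported on $\{0,\infty\}$. At such a point, the factors of (\ref{F}) and of $D_\la$ that link $0$ with $\infty$ are units. So the local contribution is a product of a character at $0$ and a character at $\infty$. Summing over $\la$ with the help of Proposition~\ref{gordon}, we get
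\[
\sum_{k'+k''=k,\ r'+r''=r}\ch_qP_{k',r'}\cdot q^{\,b(ak''+(a+1)r'')}\,\ch_{q^{-1}}P_{k'',r''}.
\]
By Corollary~\ref{chF} and Euler's identities, $q^{-u\binom j2}\ch_qP_{k,r}$ is the coefficient of $y^kw^r$ in
\[
\Omega(y,w;q)=\frac{(1+yw)(-wq;q)_\infty}{(y;q)_\infty}.
\]
Hence the sum equals $q^{u\binom j2}[y^kw^r]\,\Omega(y,w;q)\,\Omega(yq^e,wq^{e+b};q^{-1})$. The product of the two series is the rational function in the statement.
\end{proof}

\begin{remark}\label{fail}
Some restriction on $p$ in Theorem~\ref{one}~a) is necessary. For $a=2$ and $b=4$ the algebra $Q_4$ has Hilbert series $1+5z+6z^2+z^3$. The coefficient of $z^7$ in $(1-z)^5(1+5z+6z^2+z^3)$ is $-1$, and $\Tor_p$ can be nonzero in degree $7$ only for $p=4$ and $p=5$. So $\Tor_5$ is nonzero in degree $7$. The equations $k+2r=5$ and $2k+3r=7$ have no nonnegative solution, so this class comes from higher cohomology. To find the last syzygy modules in general, one has to compute the connecting maps between the spaces $W^\nu(k,r)$ and the differentials in Corollary~\ref{ss}. We have not done this.
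\end{remark}

\section*{List of notation}
\begin{itemize}\itemsep=0pt
\item[] $G(t)$ -- the generic form; $u=2a+1$, $\al=a/(a+1)$;
\item[] $Q_b$ -- the quotient of $S_b$ by the coefficients of $G(t)^a$; $Q^i_b=Q_b/(x_0^i)$;
\item[] $\sigma$ -- the shift $x_l\mapsto x_{l+1}$; $i'=a-i+1$;
\item[] $H(M)=\Tor^S(M,\C)$; $H^i=H(Q^i)$;
\item[] $f(t)$, $\mu(t)$, $\theta_i$ -- the classes of $G^{a-1}\Xi$, $G^{a-1}\Xi\Xi'$ and $x_0^{i-1}\xi_0$;
\item[] $P$ -- the algebra with relations (\ref{rel1}), (\ref{rel2}); $P_{k,r}$ -- its components;
\item[] $R(m,m')$ -- the bound for the character of $P(m,m')$;
\item[] $\cF_{k,r}$ -- the polynomial model of $P_{k,r}^*$; $\Gamma_\la$ -- its Gordon filtration;
\item[] $\cK^\bullet$, $\cH^p$ -- the dual Koszul complex on $\PP^n$ and its cohomology sheaves;
\item[] $\mathcal L_\la$ -- the line bundle on $Y_\la$ with degrees (\ref{degrees});
\item[] $W(k,r)$ -- the total cohomology of the bundles $\mathcal L_\la$.
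\end{itemize}

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{BGK} Bai Y., Gorsky E., Kivinen O., Quadratic ideals and Rogers--Ramanujan recursions, \emph{Ramanujan J.} \textbf{52} (2020), 67--89.
\bibitem{BFL} Boralevi A., Faenzi D., Lella P., A construction of equivariant bundles on the space of symmetric forms, \emph{Rev. Mat. Iberoam.} \textbf{38} (2022), 761--782.
\bibitem{CLM} Capparelli S., Lepowsky J., Milas A., The Rogers--Selberg recursions, the Gordon--Andrews identities and intertwining operators, \emph{Ramanujan J.} \textbf{12} (2006), 379--397.
\bibitem{FF} Feigin B., Frenkel E., Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities, \emph{Adv. Soviet Math.} \textbf{16} (1993), 139--148, hep-th/9301039.
\bibitem{FS} Feigin B., Stoyanovsky A., Functional models for representations of current algebras and semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} \textbf{28} (1994), 55--72.
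\bibitem{GOR} Gorsky E., Oblomkov A., Rasmussen J., On stable Khovanov homology of torus knots, \emph{Exp. Math.} \textbf{22} (2013), 265--281.
\bibitem{M} Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.
\bibitem{RSWY} Raicu C., Sam S.V., Weyman J., Yang F., Powers of binary forms and derived Hermite reciprocity, arXiv:2602.15175.
\bibitem{SV} Sergeev A.N., Veselov A.P., Deformed quantum Calogero--Moser problems and Lie superalgebras, \emph{Comm. Math. Phys.} \textbf{245} (2004), 249--278.
\bibitem{W1} Weyman J., The equations of strata for binary forms, \emph{J. Algebra} \textbf{122} (1989), 244--249.
\bibitem{W2} Weyman J., Gordan ideals in the theory of binary forms, \emph{J. Algebra} \textbf{161} (1993), 370--391.
\end{thebibliography}

\end{document}
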